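\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rlin}{R_{\mathrm{lin}}}

\title{Minimax testing for linear combinations of translated features\\
at any minimal distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

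\begin{abstract}
A linear combination of at most $s$ translates of a known feature is observed
in Gaussian white noise. The coefficients are arbitrary and the locations vary
continuously in an interval. We determine the minimax separation rate for signal
detection, up to constants that depend only on the prescribed risk. The result is
non-asymptotic. It holds for every feature whose Fourier transform has log-concave
modulus, for every $s$, and for every minimal distance between the locations,
zero included.

Let $p$ be the number of resolution cells in the interval. If $s\le\sqrt p$, or if
the locations are a cell apart, the rate is that of a fixed orthonormal dictionary
of size $p$. Otherwise a new regime appears. With no constraint on the locations,
the squared rate $\sqrt p$ of dense detection becomes $(sp)^{1/3}$ for Gaussian
features with $\sqrt p\le s\le p^2$, and $s^{1/2}p^{1/4}$ for Lorentzian features.
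The optimal test is a sum of thresholded quadratic forms. Its analysis rests on a
localization inequality: the high-frequency energy of the signal lies near dense
clusters of locations, whatever the cancellations between the coefficients.

We apply the result to goodness-of-fit testing, to coefficients of bounded size,
and to Gaussian spikes sampled on a regular grid.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 62G10; secondary 62C20, 41A17.

\noindent\textbf{Keywords:} Exponential sums, goodness-of-fit testing, minimax
separation rate, off-the-grid methods, signal detection, spikes deconvolution.

\section{Introduction}

Spectra, echoes and line scans of images are often modelled as sums of copies of
one peak, shifted to unknown positions and observed with noise. Before estimating
anything, one may ask whether a signal is present at all, or whether it agrees with
a reference. Butucea, Delmas, Dutfoy and Hardy \cite{BDDH} studied these tests for
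positions that range over a continuum. They bounded the smallest detectable energy
from above when the peaks are well apart. They also pointed out that their bound
agrees, up to a logarithm, with the lower bound known for sparse regression on a
fixed finite dictionary.

Two questions remain. What is the exact rate in the continuous model? What happens
when the peaks overlap, as they often do in spectroscopy? We answer both for a class
of features that contains the usual line shapes. The analogy with a finite dictionary
is exact for few peaks and for distant peaks. It fails by a polynomial factor for
many overlapping Gaussian or Lorentzian peaks.

\subsection{Model}

Let $h$ be a non-zero element of the real space $L^2=L^2(\R)$, whose norm is written
$\|\cdot\|$, and let $L>0$. For an integer $s\ge1$ and $\delta\ge0$, let
$\cF(s,\delta)$ be the set of signals
\begin{equation}\label{eq:signal}
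f=\sum_k\beta_k\,h(\cdot-\theta_k)
\end{equation}
with at most $s$ terms, real coefficients $\beta_k$, and distinct locations
$\theta_k\in[0,L]$ at mutual distance at least $\delta$. When $\delta=0$ there is no
constraint on the distances. We observe
\begin{equation}\label{eq:model}
y=f+\varepsilon W,
\end{equation}
where $W$ is a standard Gaussian white noise on $\R$ and $\varepsilon>0$ is known.
The law of $y$ is denoted by $\P_f$.

We write $\hat f(\xi)=\int f(t)e^{-i\xi t}\,dt$. The letters $c,C$ denote positive
absolute constants that may change from line to line, and $c_\alpha,C_\alpha$ may
depend on $\alpha$ only. We use the convention $x/0=+\infty$ for $x>0$.

\subsection{Previous work}

For $s$-sparse combinations of $p$ fixed orthonormal features, the squared minimax
separation rate is of order $\varepsilon^2\Rlin$, where
\begin{equation}\label{eq:Rlin}
\Rlin=\min\big\{s\log(e+p/s^2),\ \sqrt p\,\big\};
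\end{equation}
see \cite{Baraud,CCT}. Ingster, Tsybakov and Verzelen \cite{ITV} found the same elbow
at $s=\sqrt p$ in high-dimensional regression. Sparse families of groups of
coordinates are treated in \cite{GI,KG}. Our elementary test statistic is of the
thresholded type used in these works.

For translated features of width $\sigma$ sampled at $T$ points, the upper bound of
\cite{BDDH} on the squared rate is of order
$\varepsilon^2\min\{\sqrt T,\,s\log(L/\sigma)\}$. The second term comes from the
Beurling Lasso \cite{DG} and needs a minimal distance at least of order $\sigma$.
The lower bound used there for comparison is that of \cite{ITV}.

A feature with a flat spectrum corresponds, on the Fourier side, to the detection
of sinusoids. For that problem, Cai, Eldar and Li \cite{CEL} study higher criticism
for separated frequencies, and Aza\"is, De Castro and Mourareau \cite{ADM} construct
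exact off-the-grid tests. Juditsky and Nemirovski \cite{JN} removed the distance
condition at a price depending on $s$. Ostrovskii \cite{Ost} then obtained a threshold
of order $s$ up to polylogarithmic factors. These results give no rate for a feature
whose spectrum decays. To our knowledge, the regime described below has not been
observed before.

We use inequalities of Tur\'an and Nikolskii type for exponential sums, in the form
given by Erd\'elyi \cite{Erd}. Related bounds under Gaussian and Laplace weights appear
in \cite{EMM}. These inequalities depend on the total number of terms. Our main
analytic step is to make them depend on the local number of terms.

\subsection{Description of the results}

The rate depends on the feature through one function. Let $\Omega(k)$ be the frequency
at which $|\hat h|$ has dropped by a factor $e^{-k}$, and set $N(k)=L\Omega(k)$ and
$p=N(1)$. Theorem~\ref{th:main} shows that, with no distance condition, the squared
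rate divided by $\varepsilon^2$ is of order
\[
s\log(e+p/s^2)\quad\text{if }s\le\sqrt p,
\qquad\qquad s/\sqrt{k_*}\quad\text{if }s\ge\sqrt p,
\]
where $k_*$ is the largest integer $k\le s$ such that $kN(k)\le s^2$. A minimal
distance $\delta$ caps this quantity at $\sqrt{p+L/\delta}$. For $\delta=0$ and
$s\ge\sqrt p$, the formula gives the following orders.
\begin{center}
\begin{tabular}{c|c|c|c}
Fixed dictionary & Shannon feature & Gaussian feature & Lorentzian feature\\ \hline
$\sqrt p$ & $\sqrt p\vee\sqrt s$ & $(sp)^{1/3}\vee\sqrt s$ & $s^{1/2}p^{1/4}$
\end{tabular}
\end{center}

The formula has a simple interpretation. By cancelling one another, about $k$
neighbouring features span a $k$-dimensional space of wave packets with frequencies up
to $\Omega(k)$. The interval has room for about $N(k)/k$ such clusters, and the signal
can fill $s/k$ of them. The filled clusters cannot be singled out once
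$(s/k)^2\ge N(k)/k$. The problem is then as hard as dense detection in dimension
$N(k)$. The lower bound makes this construction precise.

The harder half is to show that no other pattern of cancellations does better. We
prove that the energy at frequencies around $\Omega(k)$ lies near the places where the
locations form clusters of size at least $ck$ (Proposition~\ref{prop:loc}). The test
looks for excess energy in such cells of the time-frequency plane. It estimates no
parameter and uses no certificate function.

\subsection{Roadmap of the paper}

Section~\ref{sec:features} gives the assumption on the feature, with examples.
Section~\ref{sec:results} states the minimax rate and its consequences. The test is
built in Section~\ref{sec:test}. Section~\ref{sec:gauss} treats Gaussian spikes
observed on a grid. The longer proofs are in Section~\ref{sec:proofs}.

\section{Assumption on the features and specific models}\label{sec:features}

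\subsection{Spectral profile}

\begin{hyp}[Log-concave spectrum]\label{hyp}
Almost everywhere, $|\hat h|$ is proportional to $w=e^{-Q}$, where
$Q:\R\to[0,+\infty]$ is even, convex and lower semicontinuous, with $Q(0)=0$.
\end{hyp}

No smoothness is required, and $Q$ may be infinite outside an interval. For $k\ge1$, set
\[
\Omega(k)=\max\{\xi\ge0:\ Q(\xi)\le k\},\qquad N(k)=L\,\Omega(k),\qquad p=N(1).
\]
The number $\Omega(k)$ is positive and finite. It plays the part of the
Mhaskar--Rakhmanov--Saff number of weighted polynomial approximation \cite{LL}.
The width of the feature is of order $1/\Omega(1)$, so $p$ counts the resolution cells
in $[0,L]$. Convexity gives
\begin{align}
&\Omega(k)\le\Omega(ak)\le a\,\Omega(k) &&\text{for }a\ge1,\label{eq:concave}\\
&w(\xi+v)\le w(\xi)\,e^{-v/\Omega(1)} &&\text{for }\xi\ge\Omega(1),\ v\ge0.\label{eq:decay}
\end{align}

\subsection{Examples of feature functions}

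\begin{enumerate}
\item \emph{Gaussian feature} $e^{-t^2/2\sigma^2}$. Here $p=\sqrt2L/\sigma$ and
$N(k)=p\sqrt k$.
\item \emph{Lorentzian feature} $(\sigma^2+t^2)^{-1}$. Here $p=L/\sigma$ and $N(k)=pk$.
More generally, $Q(\xi)=|\sigma\xi|^\gamma$ with $\gamma\ge1$ gives $N(k)=pk^{1/\gamma}$.
\item \emph{Shannon feature} $\sin(t/\sigma)/t$. Here $N(k)=p=L/\sigma$ for all $k$.
\item \emph{Convolutions.} The assumption is stable under convolution, so it covers
the Voigt profile. It also covers any of these features observed only at the
frequencies $|\xi|\le T/L$, in which case $N(k)$ becomes $N(k)\wedge T$.
\end{enumerate}

\section{Signal detection and goodness-of-fit}\label{sec:results}

\subsection{Test problem}

We test
\[
H_0:\ f=0\qquad\text{against}\qquad H_1(\rho):\ f\in\cF(s,\delta),\ \|f\|\ge\rho .
\]
The risk of a test, possibly randomized, is the sum of its maximal type I and type II
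error probabilities. For $\alpha\in(0,1)$, the minimax separation $\rho^\star(\alpha)$
is the infimum of the $\rho$ for which some test has risk at most $\alpha$. A signal in
$\cF(s,\delta)$ has at most $1+L/\delta$ terms, so we may assume $s\le1+L/\delta$.

\subsection{Main results}

If $p\le s^2$, let $k_*$ be the largest integer $k\in[1,s]$ with $kN(k)\le s^2$.
If $p>s^2$, let $k_*=1$. Define
\begin{equation}\label{eq:rate}
R(s)=\frac{s}{\sqrt{k_*}}\,\log\Big(e+\frac p{s^2}\Big),\qquad
R(s,\delta)=\min\Big\{R(s),\ \sqrt{p+L/\delta}\,\Big\}.
\end{equation}

\begin{theorem}\label{th:main}
Suppose that Assumption~\ref{hyp} holds and that $p\ge1$. For all $\delta\ge0$,
all integers $1\le s\le1+L/\delta$ and all $\alpha\in(0,1)$,
\[
c_\alpha\,\varepsilon^2R(s,\delta)\ \le\ \rho^\star(\alpha)^2\ \le\
\frac C\alpha\,\varepsilon^2R(s,\delta).
\]
The constants do not depend on $h$, $L$, $s$, $\delta$ or $\varepsilon$.
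\end{theorem}

The proof is in Sections~\ref{sec:upper} and~\ref{sec:lower}. The hypotheses of the
theorem are in force in the rest of the paper. By \eqref{eq:concave} and the
maximality of $k_*$,
\begin{equation}\label{eq:kstar}
N(k_*)\le s^2/k_*\le4N(k_*)\qquad\text{if }p\le s^2\text{ and }k_*<s .
\end{equation}
The first inequality holds whenever $p\le s^2$. We also have $R(s)^2\le Cp$ if $p>s^2$,
and $R(s)^2\le Cs$ if $p\le s^2$ and $k_*=s$. In all cases, therefore,
\begin{equation}\label{eq:crude}
R(s)^2\le C\,(N(s)+s).
\end{equation}

\begin{remark}[Comparison with a finite dictionary]
If $s^2\le p$ or $\delta\ge1/\Omega(1)$, then $R(s,\delta)$ is of the order of $\Rlin$.
This gives the exact rate for well separated features, the case considered in
\cite{BDDH}. If $s^2\ge p$ and $N(k)=pk^{1/\gamma}$, then $k_*$ is of order
$s\wedge(s^2/p)^{\gamma/(\gamma+1)}$, and so
\[
R(s)\asymp(s^2p^\gamma)^{1/(2\gamma+2)}\vee\sqrt s .
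\]
For these features, $R(s,\delta)/\Rlin$ tends to infinity if and only if
$s/\sqrt p\to\infty$ and $\delta\,\Omega(1)\to0$.
\end{remark}

The theorem needs no distance condition, so it applies to differences of signals.

\begin{corollary}\label{cor:gof}
Let $s_0\ge1$ and $f\in\cF(s,0)$.
\begin{enumerate}
\item[(i)] Let $f_0\in\cF(s_0,0)$. The squared minimax separation for testing $f=f_0$
against $\|f-f_0\|\ge\rho$ is at most $C\varepsilon^2R(s+s_0)/\alpha$. If $s\ge2s_0$,
it is of exact order $\varepsilon^2R(s)$, for every $f_0$.
\item[(ii)] Let $E_0$ be the span of $s_0$ features at prescribed locations in $[0,L]$.
The same upper bound holds for testing $f\in E_0$ against
$\operatorname{dist}(f,E_0)\ge\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), subtract $f_0$ from $y$ and use
$\cF(s-s_0,0)\subset\cF(s,0)-f_0\subset\cF(s+s_0,0)$, the first inclusion being for
$s>s_0$. Doubling $s$ multiplies $k_*$ by a factor in $[1,8]$, so $R(s\pm s_0)\asymp R(s)$
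when $s\ge2s_0$. For (ii), let $\Pi_0$ be the orthogonal projection on $E_0$. Replace
$\Pi_0y$ by an independent noise. The result follows model \eqref{eq:model} with signal
$f-\Pi_0f\in\cF(s+s_0,0)$.
\end{proof}

The least favourable signals in the new regime have large coefficients that nearly
cancel. The next statement gives the rate when this is limited.

\begin{proposition}\label{prop:bounded}
Let $\delta=0$, $s\le p$ and $B\ge C\log(2s)$, with $C$ large enough. Restrict the
alternative to the signals with $\|h\|\,\|\beta\|_{\ell_2}\le e^B\|f\|$. Then
$\rho^\star(\alpha)^2$ is of order $\varepsilon^2\min\{R(s),\sqrt{N(B)}\}$, with
constants depending only on $\alpha$.
\end{proposition}

The proof is in Section~\ref{sec:bounded}.

\begin{remark}[On the scope of the theorem]
Some assumption on the spectrum is needed. For $h(t)=e^{-|t|}$, the non-zero function
$h(\cdot-v)+h(\cdot+v)-2\cosh(v)h$ is supported in $[-v,v]$. Thus $\cF(3,0)$ contains
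infinitely many orthogonal directions, and $\rho^\star(\alpha)=\infty$. We do not treat
coloured noise or the torus. Our test uses the value of $s$, and we do not study
adaptation to it.
\end{remark}

\section{Construction of the test}\label{sec:test}

From now on we take $\varepsilon=1$ and $\hat h=w$. This is no loss of generality:
removing the phase of $\hat h$ is an isometry of $L^2$ that commutes with translations
and preserves the law of $W$. A signal \eqref{eq:signal} then satisfies
\[
\hat f=w\,g,\qquad g(\xi)=\sum_k\beta_ke^{-i\theta_k\xi},\qquad
\int_0^\infty|\hat f|^2=\pi\|f\|^2 .
\]
We write $R=R(s)$. Complex Hilbert spaces are regarded as real ones when needed.

\subsection{Thresholded quadratic statistics}

Let $P,d,m\ge1$. A \emph{family with parameters $(P,d,m)$} is a collection of at most
$P$ operators $A_i$, from $L^2$ into Hilbert spaces, such that
\[
\sum_i\|A_if\|^2\le\|f\|^2\quad\text{for all }f\in L^2,\qquad
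d_i:=\|A_i\|_{\rm HS}^2\le d .
\]
Set $b=\sqrt d\,\log(e+P/m^2)$. The \emph{cost} of the family is $\kappa=mb$. Its
\emph{statistic} is
\[
Z=\sum_i\Big[\big(\|A_iy\|^2-d_i-6b\big)_+-\E_0\big(\|A_iy\|^2-d_i-6b\big)_+\Big].
\]

\begin{lemma}\label{lem:stat}
For every $f\in L^2$ and every set $\mathcal S$ of at most $m$ indices,
\[
\E_fZ\ge\sum_{i\in\mathcal S}\|A_if\|^2-8\kappa,\qquad
\Var_f Z\le C(\kappa^2+\kappa\|f\|^2).
\]
\end{lemma}

The $A_iy$ need not be independent. Our first families consist of a single operator,
which collects the energy in an interval of frequencies.

\begin{lemma}\label{lem:interval}
Let $B\ge1$ and let $I\subset[0,\Omega(B)]$ be an interval. There is an operator $A_I$
of norm at most $1$ and rank at most $C(L|I|+s+B)$ such that
$\|A_If\|^2\ge c\int_I|\hat f|^2$ for all $f\in\cF(s,0)$.
\end{lemma}

\subsection{Decomposition of the frequency axis}

The construction uses a small constant $\eta\in(0,1/112]$ and a large constant
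$\Lambda\ge1$, which are fixed in Section~\ref{sec:thetest}. For $j\ge0$, put $K=2^jk_*$.
Define the bands
\[
\cB_0=[0,\Omega(k_*)],\qquad \cB_j=(\Omega(K/2),\Omega(K)]\quad\text{for }j\ge1 .
\]
Let $\lambda_j=2^{1-j}R^2/L$ if $K\le s/\eta$, and $\lambda_j=0$ otherwise. Set
\[
I_j=[\Omega(2K)-\lambda_j,\ \Omega(2K)]\cap[0,\infty).
\]
The intervals $I_j$ will be handled by Lemma~\ref{lem:interval}. If $p\le s^2$, then
$R^2\ge N(k_*)$, and so $\cB_0\subset I_0$.

The remaining frequencies are sorted by the scale on which $Q$ is smooth. Let $q$ be the
right derivative of $Q$. We say that $\xi\in\cB_j$ is \emph{regular at scale $u$} if
\begin{equation}\label{eq:regular}
\xi+2u\le\Omega(2K)\quad\text{and}\quad
q(\xi+v)-q(\xi-v)\le Kv/u^2\ \text{ for all }v\in[u/\sqrt K,\,u].
\end{equation}
Each $\xi\in\cB_j\setminus I_j$ is regular at all small scales. Let $D(\xi)$ be the
smallest $D\in\{16,32,64,\dots\}$ such that $\xi$ is regular at scale $\Omega(K)/D$.
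The \emph{strata} are the sets
\[
F_{j,D}=\{\xi\in\cB_j\setminus I_j:\ D(\xi)=D\}.
\]
The strata and the $I_j$ cover $\{\xi\ge0:w(\xi)>0\}$. A non-empty stratum has $j\ge1$
or $K=1$. To each stratum we attach
\begin{equation}\label{eq:param}
u=\frac{\Omega(K)}D,\qquad
n=\begin{cases}K&\text{if }D<K^8,\\ \lceil D^{1/4}\rceil&\text{if }D\ge K^8,\end{cases}
\qquad \ell=\frac{\Lambda n}u .
\end{equation}
Thus $K\le n\le KD$. Let $\cN_{j,D}$ be a maximal $u/(2\sqrt n)$-separated subset of
$F_{j,D}$. For $\xi\in\cN_{j,D}$ and $|v|<u$, define
\begin{gather*}
\Psi_\xi(v)=e^{-q(\xi)v}\Big(1-\frac{v^2}{u^2}\Big)^{4n},\qquad
a_\xi(v)=\frac{w(\xi)\,\Psi_\xi(v)}{w(\xi+v)},\\
V_\xi f(x)=\int_{-u}^u a_\xi(v)\,\hat f(\xi+v)\,e^{ivx}\,dv\qquad(x\in\R).
\end{gather*}
We extend $\Psi_\xi$ and $a_\xi$ by zero. The function $V_\xi f$ is a windowed Fourier
transform of $f$. Dividing by $w$ makes it a smooth window applied to $g$, even when $w$
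is not smooth.

\begin{lemma}\label{lem:strata}
For every stratum, $\#\cN_{j,D}\le C\sqrt n\,(1\wedge u/\lambda_j)$ and
$\int a_\xi^2\le Cu/\sqrt n$. Moreover, for all $f\in L^2$,
\[
c_1\int_{\overline{F}_{j,D}}|\hat f|^2\le\sum_{\xi\in\cN_{j,D}}\|V_\xi f\|^2\le C_1\|f\|^2 .
\]
Here $c_1\le1$, and the constants do not depend on $\eta$ or $\Lambda$.
\end{lemma}

\subsection{Localization of the energy}

For a signal \eqref{eq:signal} and a stratum, we count the locations near $x$ by
\[
U_{j,D}(x)=\sum_k\min\Big(1,\frac{\ell}{|x-\theta_k|}\Big).
\]

\begin{proposition}[Localization]\label{prop:loc}
Let $c_0>0$. If $\Lambda$ is large enough and $\eta$ is small enough, depending only on
$c_0$, then every signal \eqref{eq:signal} satisfies
\[
\sum_{j,D}\ \sum_{\xi\in\cN_{j,D}}\ \int_{\{U_{j,D}\le\eta n\}}|V_\xi f(x)|^2\,dx
\ \le\ c_0\|f\|^2 .
\]
\end{proposition}

The bound involves neither the coefficients, nor the distances between the locations,
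nor their total number.

\subsection{The test statistic}\label{sec:thetest}

Fix $\Lambda$ and $\eta$ so that Proposition~\ref{prop:loc} holds with $c_0=\pi c_1/2$.
They are absolute constants. We use two kinds of families.
\begin{enumerate}
\item[(a)] For each $j$ with $K\le s/\eta$, we take the single operator $A_{I_j}$ of
Lemma~\ref{lem:interval} with $B=2K$. Here $P=m=1$ and $d=C(L\lambda_j+s)$.
\item[(b)] Take a non-empty stratum with $n\le s/\eta$, and an integer $r\ge0$ such that
\[
m:=\frac{15\,s}{\eta\,n\,2^{2r/3}}\ge1 .
\]
The \emph{cells of scale $r$} are the intervals $J=2^r\ell\,[i,i+1)$, $i\in\Z$, that meet
$[-2^r\ell,L+2^r\ell]$. The family consists of the operators
$f\mapsto C_1^{-1/2}(\ind_JV_\xi f)_{\xi\in\cN_{j,D}}$. The squared Hilbert--Schmidt norm
of $f\mapsto\ind_JV_\xi f$ is $2\pi|J|\int a_\xi^2$. By Lemma~\ref{lem:strata}, we may take
\[
P=4+\frac{L}{2^r\ell},\qquad d=1+C\,2^rn\,(1\wedge u/\lambda_j).
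\]
\end{enumerate}
Let $Z^{\rm tot}$ be the sum of the statistics of all these families. It has at most
$Cp\log^3(2s)$ terms. The test rejects $H_0$ when $Z^{\rm tot}>CR/\sqrt\alpha$. When
$\sqrt{p+L/\delta}$ is much smaller than $R$, a single operator $A_I$ suffices; see
Section~\ref{sec:upper}.

\section{Gaussian spikes on a regular grid}\label{sec:gauss}

We transfer the result to the discrete-time model of \cite{BDDH}. Let
$h(t)=e^{-t^2/2\sigma^2}$. Let $t_1,\dots,t_T$ be the points of $\Delta\Z$ in $[-a,L+a]$.
We observe $f(t_i)+\overline\sigma G_i$, where the $G_i$ are independent standard Gaussian
variables. In the alternative, $\|f\|^2$ is replaced by $\Delta\sum_if(t_i)^2$.

\begin{corollary}\label{cor:grid}
If $\min(\sigma/\Delta,\,a/\sigma)\ge C_\alpha\sqrt{s+\log p}$, then in this model
$\rho^\star(\alpha)^2$ is of order $\overline\sigma^2\Delta\,R(s,\delta)$, with constants
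depending only on $\alpha$.
\end{corollary}

The proof is in Section~\ref{sec:grid}. For example, let $p$ be large, let $s$ be a small
multiple of $p$, let $a=L$, and let $T$ be a large multiple of $p^{3/2}$. In units of
$\overline\sigma^2\Delta$, the bound of \cite{BDDH} is of order $p^{3/4}$. The true rate
is $p^{1/2}$ if $\delta\asymp\sigma$, and it is $p^{2/3}$ if $\delta=0$.

\section{Technical proofs}\label{sec:proofs}

\subsection{Exponential sums and proof of Lemma~\ref{lem:interval}}

We use three known inequalities. The first is Tur\'an's lemma
\cite[Lemma~12.1]{Erd}. The second goes back to Hal\'asz, K\'os and Denisov
\cite[Theorem~2.3]{Erd}. The third is the mean value theorem of Montgomery and
Vaughan \cite{MV}.

\begin{lemma}\label{lem:known}
Let $g(\xi)=\sum_{k=1}^\nu\beta_ke^{-i\theta_k\xi}$, with complex $\beta_k$ and real
$\theta_k$, and let $I$ be a bounded interval.
\begin{enumerate}
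\item[(i)] For $\xi\in\R$,
$|g(\xi)|\le\big(2e(1+\operatorname{dist}(\xi,I)/|I|)\big)^\nu\sup_I|g|$.
\item[(ii)] $\sup_I|g|\le2\nu\,|I|^{-1/2}\|g\|_{L^2(I)}$.
\item[(iii)] If the $\theta_k$ are at mutual distance at least $\delta>0$, then
$\big|\int_I|g|^2-|I|\,\|\beta\|_{\ell_2}^2\big|\le2\pi\delta^{-1}\|\beta\|_{\ell_2}^2$.
\end{enumerate}
\end{lemma}

Let $f\in\cF(s,0)$ and $I=[\xi_0-\omega,\xi_0+\omega]$. We claim that, for all complex $\zeta$,
\begin{equation}\label{eq:growth}
|g(\xi_0+\zeta)|\le4^s\,(1+|\zeta|/\omega)^s\,e^{L(\operatorname{Im}\zeta)_+}\sup_I|g| .
\end{equation}
By scaling, take $\xi_0=0$ and $\omega=1$. For real $\zeta$, part (i) gives
$|g(\zeta)|\le(e(1+|\zeta|))^s\sup_I|g|\le4^s|\zeta\pm i|^s\sup_I|g|$. The function
$g(\zeta)e^{iL\zeta}(\zeta+i)^{-s}$ is bounded and analytic in the upper half-plane, and so
is $g(\zeta)(\zeta-i)^{-s}$ in the lower one. The maximum principle gives \eqref{eq:growth}.

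\begin{proof}[Proof of Lemma~\ref{lem:interval}]
Let $\pi_d$ be the Taylor polynomial of $g$ at $\xi_0$ of degree $d-1$. Cauchy's estimates
on the disc $|\zeta|\le2\omega$ and \eqref{eq:growth} give
$\sup_I|g-\pi_d|\le2^{1-d}12^se^{L|I|}\sup_I|g|$. Since $e^{-B}\le w\le1$ on $I$,
Lemma~\ref{lem:known}(ii) yields
\[
\|\hat f-w\pi_d\|_{L^2(I)}\le2^{2-d}\,s\,12^s\,e^{L|I|+B}\,\|\hat f\|_{L^2(I)} .
\]
The factor is at most $1/2$ for $d=\lceil C(L|I|+s+B)\rceil$. Let $A_If$ be
$(2\pi)^{-1/2}$ times the orthogonal projection of $\hat f$, in $L^2(I)$, on the products
of $w$ with complex polynomials of degree less than $d$. Then
$\|A_If\|^2\ge\frac3{8\pi}\int_I|\hat f|^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stat}}

Put $X_i=\|A_iy\|^2$, $Y_i=\|A_iW\|^2$, $e_i=\|A_if\|^2$ and $t_i=d_i+6b$. Let
$z_0=\log(e+P/m^2)$, so that $b=\sqrt d\,z_0$. The variable $Y_i$ is a weighted sum of
independent $\chi^2_1$ variables, with weights in $[0,1]$ summing to $d_i$. By
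\cite[Lemma~1]{LM},
\begin{equation}\label{eq:LM}
\P(Y_i-d_i>4\sqrt d\,z)\le e^{-z}\qquad\text{for }z\ge1 .
\end{equation}

The map $f\mapsto\E_f(X_i-t_i)_+$ is convex and even, so each term of $Z$ has a
non-negative mean. We also have $\E_f(X_i-t_i)_+\ge e_i-6b$ and
$\E(Y_i-t_i)_+\le\E|Y_i-d_i|\le\sqrt{2d}\le2b$. This proves the bound on the mean.

The gradient of $Z$ is $2\sum_i\ind_{\{X_i>t_i\}}A_i^*A_iy$. The adjoint of the
contraction $f\mapsto(A_if)_i$ is a contraction. The Gaussian Poincar\'e inequality
therefore gives
\[
\Var_fZ\le4\sum_i\E_f\big[X_i\ind_{\{X_i>t_i\}}\big].
\]
Now $X_i=Y_i+e_i+2\langle A_if,A_iW\rangle$, and the last term is centred with variance at
most $4e_i$. By \eqref{eq:LM} and Chebyshev's inequality,
$\P_f(X_i>t_i)\le e^{-z_0}+4e_i/b$; the bound is trivial if $e_i\ge b$. Next,
\[
X_i\le2e_i+2Y_i\le2e_i+10b^2+2(Y_i-d_i-4b)_+ ,
\]
and \eqref{eq:LM} gives $\E(Y_i-d_i-4b)_+\le4be^{-z_0}$. Hence
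$\E_f[X_i\ind_{\{X_i>t_i\}}]\le C(b^2e^{-z_0}+be_i)$. Sum over $i$, using
$Pe^{-z_0}\le m^2$ and $\sum_ie_i\le\|f\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:strata}}

Let $\xi\in F_{j,D}$. By \eqref{eq:regular} and convexity,
\begin{equation}\label{eq:slope}
0\le q(\xi)\le K/u,\qquad Q\le2K\ \text{ on }[\xi-2u,\xi+2u].
\end{equation}
For $|v|\le u$, apply \eqref{eq:regular} at $|v|\vee(u/\sqrt K)$. This gives
\[
0\le Q(\xi+v)-Q(\xi)-q(\xi)v\le|v|\,\big(q(\xi+|v|)-q(\xi-|v|)\big)\le1+Kv^2/u^2 .
\]
Since $K\le n$, we obtain $(1-v^2/u^2)^{4n}\le a_\xi(v)\le e^{1-3nv^2/u^2}$ for $|v|<u$.
This bounds $\int a_\xi^2$. It also shows that $\sum_{\xi\in\cN_{j,D}}a_\xi(\cdot-\xi)^2$ is
at most $C$ everywhere. The sum is at least $c$ within distance $u/(2\sqrt n)$ of
$\cN_{j,D}$, hence on $\overline F_{j,D}$. Plancherel's identity gives the two-sided bound.

It remains to count the points of $\cN_{j,D}$. Each satisfies $\xi<\Omega(2K)-\lambda_j$.
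If $D=16$, they lie in an interval of length $16u$, and they exist only if
$\lambda_j<\Omega(2K)\le32u$. The bound follows.

If $D>16$, these points are not regular at scale $2u$. Those with $\xi+4u>\Omega(2K)$ lie
in an interval of length $4u$ and exist only if $\lambda_j<4u$, so the bound holds for
them. For each other point $\xi$, there is $v\in[2u/\sqrt K,2u]$ with
\[
q(\xi+v)-q(\xi-v)>Kv/(4u^2).
\]
Let $\lambda'=\max(2u,\lambda_j/2)$. All the intervals $[\xi-v,\xi+v]$ lie in
$\{|\zeta|\le\Omega(2K)-\lambda'\}$, where $|q|\le2K/\lambda'$ by convexity. By Vitali's
lemma, some disjoint subfamily has triples that cover their union. Since $q$ is monotone,
the radii of this subfamily sum to at most $(4u^2/K)(4K/\lambda')$. The union thus has
measure at most $96u^2/\lambda'$. It contains the disjoint open intervals of length
$u/(2\sqrt n)$ centred at the points under consideration. Their number is therefore at most
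$C\sqrt n\,u/\lambda'$. \qed

\subsection{Proof of Proposition~\ref{prop:loc}}

Fix a stratum and $\xi\in\cN_{j,D}$, and write $\cG=\{U_{j,D}\le\eta n\}$. In this proof the
constants do not depend on $\eta$ or $\Lambda$. For a function $\phi$, set
\[
T_\phi(x,\zeta)=\sum_k\beta_k\,\phi(\theta_k-x)\,e^{-i\zeta\theta_k}.
\]
With $\psi(t)=\int\Psi_\xi(v)e^{-ivt}\,dv$, we have $V_\xi f(x)=w(\xi)\,T_\psi(x,\xi)$.

For a bounded interval $J$, let $G_J(t)=\int_Jg(\zeta)e^{i\zeta t}\,d\zeta$, so that
$\|G_J\|^2=2\pi\int_J|g|^2$. Suppose that $\phi$ is continuous and integrable, with Fourier
transform supported in $[-2u,2u]$. If $[\zeta-2u,\zeta+2u]\subset J$, Fourier inversion gives
\begin{equation}\label{eq:repr}
T_\phi(x,\zeta)=\frac1{2\pi}\int G_J(t)\,\phi(t-x)\,e^{-i\zeta t}\,dt .
\end{equation}

\paragraph{Step 1: a multiplier that removes the distant locations.}
Let $x\in\cG$ and $r_k=|\theta_k-x|$. Call $\theta_k$ \emph{distant} if $r_k\ge\ell$. At most
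$\eta n$ locations are not distant, and the sum of $\ell/r_k$ over the distant ones is at most
$\eta n$. We start from the classical product
\[
b^0(t)=\prod_{k\ \rm distant}\cos\frac{\pi t}{2r_k}.
\]
It vanishes at $t=\theta_k-x$ for every distant $\theta_k$, and $|b^0|\le1$ on $\R$. It is a
combination of exponentials with frequencies bounded by $\pi\eta n/(2\ell)\le u$.

For complex $|t|\le\ell/2$, we have $|1-\cos(\pi t/2r_k)|\le\ell/(3r_k)$. Hence
$|1/b^0(t)|\le e^n$ on this disc, and the $i$-th Taylor coefficient of $1/b^0$ at $0$ is at
most $e^n(2/\ell)^i$ in modulus. Let $b_x$ be the product of $b^0$ with the Taylor polynomial
of $1/b^0$ of degree $n-1$. For real $|t|\le\ell/4$, summing the tail of the series gives
$|1-b_x(t)|\le2e^n(2|t|/\ell)^n$. For $|t|>\ell/4$, the polynomial is bounded by
$2e^n(4|t|/\ell)^n$. Thus
\begin{equation}\label{eq:flat}
|1-b_x(t)|\le3\,(4e|t|/\ell)^n\qquad\text{for all }t\in\R .
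\end{equation}

The function $\Psi_\xi$ is of class $C^{n+2}$ on $\R$. On $[-u,u]$ it agrees with an entire
function which, by \eqref{eq:slope}, is bounded by $e^{2K}5^{4n}\le C^n$ on $\{|v|\le2u\}$.
Cauchy's estimates and integration by parts give $|t|^i|\psi(t)|\le2u\,i!\,u^{-i}C^n$ for
$i\le n+2$. We use this with $i=n$ and $i=n+2$, and recall that $\ell=\Lambda n/u$. With
\eqref{eq:flat}, we get
\begin{equation}\label{eq:err}
|\psi(t)(1-b_x(t))|\le(C_2/\Lambda)^n\,\Gamma(t),\qquad\Gamma(t)=\frac u{1+u^2t^2},
\end{equation}
where $C_2$ is absolute. We take $\Lambda\ge C_2$. Multiplication by a polynomial does not
enlarge the support of a Fourier transform. So \eqref{eq:repr} applies to $\psi b_x$ and to
$\psi(1-b_x)$.

\paragraph{Step 2: the error term.}
Take $J=[\xi-2u,\xi+2u]$. By \eqref{eq:repr} and \eqref{eq:err},
$|T_{\psi(1-b_x)}(x,\xi)|\le(C_2/\Lambda)^n(|G_J|*\Gamma)(x)$ for $x\in\cG$. Young's inequality
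and \eqref{eq:slope} give
\begin{equation}\label{eq:step2}
\int_\cG|T_{\psi(1-b_x)}(x,\xi)|^2\,dx\le C\,(C_2/\Lambda)^{2n}\int_J|g|^2
\le C\,(e^2C_2/\Lambda)^{2n}\,\|f\|^2 .
\end{equation}

\paragraph{Step 3: the main term.}
Let $H_x(\zeta)=T_{\psi b_x}(x,\zeta)$. Since $b_x$ removes the distant locations, $H_x$ is an
exponential sum with $\nu\le\eta n$ terms. It vanishes if $\eta n<1$.

By \eqref{eq:slope}, $\sup\Psi_\xi\le\sup_ze^{Kz-4nz^2}=e^{K^2/(16n)}$. By \eqref{eq:err},
$|\psi b_x|\le|\psi|+\Gamma$. This majorant does not depend on $x$, and its squared norm is at
most $Cu\,e^{K^2/(8n)}$. Let $J_0$ be an interval and $J=J_0+[-2u,2u]$. We apply Plancherel's
identity in $\zeta$ to \eqref{eq:repr} and then integrate in $x$. This gives
\begin{equation}\label{eq:avg}
\int_\cG\int_{J_0}|H_x(\zeta)|^2\,d\zeta\,dx\le Cu\,e^{K^2/(8n)}\int_J|g|^2 .
\end{equation}
We now bound $H_x(\xi)$ by the values of $H_x$ at lower frequencies.

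\emph{Case $D<K^8$.} Here $n=K\ge2$, so $j\ge1$. Thus $Q(\xi)\ge K/2$ and
$\xi\ge\Omega(K)/2\ge8u$. Take $J_0=[0,\xi/2]$. By Lemma~\ref{lem:known}(i) and (ii),
\[
|H_x(\xi)|^2\le\frac{8\nu^2(4e)^{2\nu}}{\xi}\int_{J_0}|H_x|^2
\le\frac{8e^{K/16}}{\xi}\int_{J_0}|H_x|^2 ,
\]
because $\nu^2(4e)^{2\nu}\le e^{7\nu}$ and $\eta\le1/112$. The interval $J$ lies in
$[-3\xi/4,3\xi/4]$, and $Q(\xi)-Q(3\xi/4)\ge Q(\xi)/4\ge K/8$. Hence
$w(\xi)^2\le e^{-K/4}w^2$ on $J$. With \eqref{eq:avg},
\[
w(\xi)^2\int_\cG|H_x(\xi)|^2\,dx\le Ce^{K/16+K/8-K/4}\|f\|^2\le Cn^{-2}\|f\|^2 .
\]

\emph{Case $D\ge K^8$.} Here $n\ge K^2$ and $n\le2D^{1/4}$. Let $J_1=[\xi-\Omega(K)/2,\xi]$ and
$J_0=[\xi-\Omega(K)/2,\xi-2u]$. By Lemma~\ref{lem:known}(ii),
\[
\sup_{J_1}|H_x|^2\le\frac{8\nu^2}{\Omega(K)}\int_{J_1}|H_x|^2 .
\]
So $J_1\setminus J_0$ carries a fraction at most $16\nu^2/D\le1/2$ of the last integral.
Therefore $|H_x(\xi)|^2\le16n^2\,\Omega(K)^{-1}\int_{J_0}|H_x|^2$.

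On $J=[\xi-\Omega(K)/2-2u,\xi]$ we have $w\ge w(\xi)/e$. Indeed, $J\subset[-\xi,\xi]$ if
$j\ge1$, and $J\subset[-\Omega(1),\Omega(1)]$ if $K=1$. With \eqref{eq:avg},
\[
w(\xi)^2\int_\cG|H_x(\xi)|^2\,dx\le C\frac{n^2}D\|f\|^2\le Cn^{-2}\|f\|^2 .
\]

\paragraph{Step 4: summation.}
We have $V_\xi f(x)=w(\xi)\big(H_x(\xi)+T_{\psi(1-b_x)}(x,\xi)\big)$ and $w(\xi)\le1$. By
\eqref{eq:step2}, Step~3 and $\#\cN_{j,D}\le C\sqrt n$, the stratum contributes at most
\[
C\sqrt n\,\Big((e^2C_2/\Lambda)^{2n}+n^{-2}\,\ind_{\{n\ge1/\eta\}}\Big)\|f\|^2 .
\]
By \eqref{eq:param}, at most $C(1+i)$ pairs $(j,D)$ have $2^i\le n<2^{i+1}$. The sum of the
factors over all strata therefore tends to zero as $\Lambda\to\infty$ and $\eta\to0$, uniformly
in all other parameters. \qed

\subsection{Proof of the upper bound in Theorem~\ref{th:main}}\label{sec:upper}

\paragraph{Step 1: the families capture the energy.}
Let $f\in\cF(s,0)$. By Lemma~\ref{lem:strata} and Proposition~\ref{prop:loc},
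\begin{equation}\label{eq:capture}
\sum_j\int_{I_j}|\hat f|^2+\sum_{j,D}\sum_{\xi\in\cN_{j,D}}
\int_{\{U_{j,D}>\eta n\}}|V_\xi f|^2\ \ge\ \frac{\pi c_1}2\,\|f\|^2 .
\end{equation}
We cover $\{U_{j,D}>\eta n\}$ by a dyadic version of Cartan's lemma. Since $U_{j,D}\le s$, this
set is empty unless $n\le s/\eta$. We have
\[
U_{j,D}(x)\le\sum_{r\ge0}2^{-r}\,\#\{k:|\theta_k-x|\le2^r\ell\},\qquad
\sum_{r\ge0}2^{-r/3}<5 .
\]
So if $U_{j,D}(x)>\eta n$, there is an $r$ for which more than $\eta n2^{2r/3}/5$ locations lie
within $2^r\ell$ of $x$. For this $r$ we have $m\ge1$, and $x$ lies in a cell of scale $r$ whose
triple contains all these locations. Each location belongs to at most three triples. Hence there
are at most $m$ such cells of scale $r$.

By \eqref{eq:capture} and Lemma~\ref{lem:interval}, we can thus choose at most $m$ indices in
each family so that the chosen $\|A_if\|^2$ sum to at least $c\|f\|^2$.

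\paragraph{Step 2: the total cost.}
We show that
\begin{equation}\label{eq:cost}
\sum_{\rm families}\sqrt\kappa\le C\sqrt R .
\end{equation}
For a family of kind (a), $s\le s^2/(\eta K)\le2^{-j}R^2/\eta$. So $d\le C2^{-j}R^2$, and these
families satisfy \eqref{eq:cost}.

Consider a family of kind (b). We have
$Lun\le KN(K)\le4^jk_*N(k_*)\le4^j\max(s^2,p)$. Hence
\[
P/m^2\le4+C\,2^{r/3}Lun/s^2\le4+C\,2^{r/3}4^j\max(1,p/s^2).
\]
It follows that
\[
\sqrt\kappa\le C\sqrt{s\log(e+p/s^2)}\;(1+j+r)^{1/2}\,2^{-r/12}\,
\Big(n^{-1/2}+n^{-1/4}(1\wedge u/\lambda_j)^{1/4}\Big).
\]
We sum over $D$ with $j$ fixed. First,
\[
\sum_Dn^{-1/2}\le8K^{-1/2}\log_2K+\sum_{D\ge K^8}D^{-1/8}\le CK^{-1/4}.
\]
Second, we claim that
\[
\sum_Dn^{-1/4}(1\wedge u/\lambda_j)^{1/4}\le C(1+j)K^{-1/4}.
\]
If $p>s^2$, then $K=2^j$ and the sum is at most $8jK^{-1/4}+\sum_{D\ge K^8}D^{-1/16}$. If
$p\le s^2$, then $R^2\ge N(k_*)$ gives $u/\lambda_j\le4^j/D$, and we use $n\ge K$. The claim
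follows in both cases. Since $K^{-1/4}=k_*^{-1/4}2^{-j/4}$, summing over $j$ and $r$ gives
\eqref{eq:cost}.

\paragraph{Step 3: the risk.}
By Lemma~\ref{lem:stat}, Step~1, \eqref{eq:cost} and the triangle inequality for standard
deviations,
\[
\E_fZ^{\rm tot}\ge c\|f\|^2-CR,\qquad \Var_fZ^{\rm tot}\le C(R^2+R\|f\|^2).
\]
Also $\E_0Z^{\rm tot}=0$. By Chebyshev's inequality, the test of Section~\ref{sec:thetest} has
type I error at most $\alpha/2$. Its type II error is at most $\alpha/2$ when
$\|f\|^2\ge C'R/\alpha$, with $C'$ large enough.

\paragraph{Step 4: positive minimal distance.}
Let $\delta>0$, $f\in\cF(s,\delta)$ and $\omega=\Omega(1)+4\pi/\delta$. By
Lemma~\ref{lem:known}(iii), the integral of $|g|^2$ over an interval of length $\omega$ lies
between $\frac12\omega\|\beta\|_{\ell_2}^2$ and $\frac32\omega\|\beta\|_{\ell_2}^2$. With
\eqref{eq:decay},
\[
\int_{2\omega}^\infty|\hat f|^2\le\frac32\,\omega\|\beta\|_{\ell_2}^2\,w(\omega)^2
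\sum_{i\ge1}e^{-2i}\le\frac12\int_0^\omega|\hat f|^2 .
\]
Recall that $s\le p+L/\delta$. If $2\omega\le\Omega(s)$, use the single operator
$A_{[0,2\omega]}$ of Lemma~\ref{lem:interval} with $B=s$. It captures $c\|f\|^2$ at cost
$C\sqrt{p+L/\delta}$, and we conclude as in Step~3. If $2\omega>\Omega(s)$, then
$R^2\le C(p+L/\delta)$ by \eqref{eq:crude}, and Step~3 already gives the bound. \qed

\subsection{Proof of the lower bound in Theorem~\ref{th:main}}\label{sec:lower}

We use the second moment method \cite{Baraud}, in a form that needs only an upper bound on the
Gram matrix.

\begin{lemma}\label{lem:prior}
Let $(e_i)$ be finitely many unit vectors such that $f_x=\sum_ix_ie_i$ satisfies
$\|f_x\|^2\le C_0\|x\|_{\ell_2}^2$ for all $x$. Suppose that they are split into $m$ blocks, each
made of $M$ groups of $d$ vectors. Suppose that $f_x\in\cF(s,\delta)$ whenever $x$ is supported on
one group per block. If $z>0$ satisfies $m(\cosh^dz-1)\le C_0M$, then
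$\rho^\star(\alpha)^2\ge c(\alpha,C_0)\,mdz$.
\end{lemma}

\begin{proof}
Let $t\in(0,1)$. Choose one group uniformly in each block, and give its coordinates independent
symmetric values $\pm\sqrt{tz/C_0}$. Then
$\E\|f_x\|^2=\|x\|_{\ell_2}^2=tmdz/C_0$. Since $\|f_x\|^2\le C_0\|x\|_{\ell_2}^2$, the event
$\{\|f_x\|^2\ge\|x\|_{\ell_2}^2/2\}$ has probability at least $1/(2C_0)$. Our prior is the law of
$x$ conditioned on this event. It is symmetric.

The map $\mathcal T:\sqrt{C_0}\,x\mapsto f_x$ is a contraction. Suppose that we observe
$\sqrt{C_0}\,x$ with independent standard Gaussian errors. Applying $\mathcal T$ and adding an
independent Gaussian noise of covariance $\mathrm{Id}-\mathcal T\mathcal T^*$ reproduces $\P_{f_x}$.
So the $\chi^2$ divergence between the mixture and $\P_0$ is at most its value in this sequence
model. That value is the mean of the non-negative quantity $\cosh(C_0\langle x,x'\rangle)-1$, for
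two independent draws from the prior. Removing the conditioning bounds it by
\[
4C_0^2\Big[\Big(1+\frac{\cosh^d(tz)-1}M\Big)^m-1\Big]\le4C_0^2\,(e^{C_0t^2}-1).
\]
Here we used $\cosh^d(tz)-1\le t^2(\cosh^dz-1)$. For $t$ small enough, every test has risk greater
than $\alpha$.
\end{proof}

We shall take the locations on a grid $\Delta\Z$, with $\Delta=\pi/\omega$ and $\omega\ge\Omega(1)$.
Then $g$ is $2\omega$-periodic. By \eqref{eq:decay},
$\sum_{l\in\Z}w(\xi+2l\omega)^2\le Cw(\xi)^2$ for $|\xi|\le\omega$. Therefore
\begin{equation}\label{eq:period}
\|f\|^2\le C\int_{-\omega}^{\omega}w^2|g|^2 .
\end{equation}

\paragraph{Prior 1: a subspace.}
The translates at $s$ equispaced points of $[0,L]$ are linearly independent. Their span lies in
$\cF(s,\delta)$. Apply Lemma~\ref{lem:prior} to an orthonormal basis of this span, with $m=M=1$,
$d=s$ and $z=s^{-1/2}$. This gives $\rho^\star(\alpha)^2\ge c_\alpha\sqrt s$.

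\paragraph{Prior 2: isolated features.}
We show that $\rho^\star(\alpha)^2\ge c_\alpha\Rlin$. By Prior~1, we may assume $p\ge200$. Take
$\omega=\Omega(1)$. Since $\|h\|^2\ge c\omega$, \eqref{eq:period} shows that the normalized
translates on $\Delta\Z$ satisfy the Gram bound with an absolute $C_0$.

Let $m=1\vee\lfloor\min\{(s-1)/2,\sqrt p\}\rfloor$. Block $i$ consists of
$M=\lfloor p/(2\pi m)\rfloor\ge p/(4\pi m)$ grid points of $[(i-1)L/m,(i-\frac12)L/m]$. If $m\ge2$,
distinct blocks are at distance at least $L/(2m)\ge\delta$. Take $d=1$ and $z=\log(e+p/m^2)$. Then
$m(\cosh z-1)\le4p/m\le16\pi M$, and $mz\ge c\Rlin$. Lemma~\ref{lem:prior} applies.

\paragraph{Prior 3: clusters.}
Let $1\le k\le s$ be an integer and let $\Omega(1)\le\omega\le\min\{\Omega(k),\pi/\delta\}$. We show
that
\begin{equation}\label{eq:cluster}
\rho^\star(\alpha)^2\ge c_\alpha\min\{s/\sqrt k,\ \sqrt{L\omega}\,\}.
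\end{equation}
We first construct a cosine polynomial $S$ in $\Delta\xi$, of degree at most $7k$, such that
\begin{equation}\label{eq:S}
0\le Sw\le C\ \text{ on }[-\omega,\omega],\qquad\int_{-\omega}^\omega S^2w^2\ge c\,\omega .
\end{equation}
Use the variable $v=\Delta\xi/2\in[0,\pi/2]$, and let $\tilde Q(v)=Q(2v/\Delta)\le k$. The right
derivative $\tilde q$ of $\tilde Q$ satisfies $0\le\tilde q\le2k$ on $[0,\pi/3]$. Let
$\mu=\lceil\sqrt k\,\rceil$, and let $v_0<\dots<v_\mu$ be equally spaced from $\pi/4$ to $\pi/3$. For
$0\le i<\mu$, define
\begin{gather*}
n_i=\big\lceil k\tan^2v_i+\tfrac12\tilde q(v_i)\tan v_i\big\rceil\le6k,\\
\Phi_i(v)=2n_i\log\sin v+2k\log\cos v-\tilde Q(v),\\
S=\sum_{i<\mu}e^{-\Phi_i(v_i)}\sin^{2n_i}v\,\cos^{2k}v .
\end{gather*}
Then $S$ has the required form, and $Sw=\sum_ie^{\Phi_i(v)-\Phi_i(v_i)}$.

The right derivative of $\Phi_i$ at $v_i$ lies in $[0,2]$, and $\Phi_i(v)+kv^2$ is concave. Hence
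$\Phi_i(v)-\Phi_i(v_i)\le\pi-k(v-v_i)^2$. The $v_i$ are spaced by at least $c/\sqrt k$, so $Sw\le C$.
For $v\in[v_i,v_{i+1}]$, we have
\[
\Phi_i(v)-\Phi_i(v_i)\ge-Ck/\mu^2-\big(\tilde q(v_{i+1})-\tilde q(v_i)\big)/\mu .
\]
The increments of $\tilde q$ sum to at most $2k$, so at least half of them are at most $4k/\mu$. On the
corresponding intervals, $Sw\ge c$. This proves \eqref{eq:S}.

Let $\varphi$ be the function with $\hat\varphi=Sw$. It is a real combination of the features at the
points $l\Delta$, $|l|\le7k$. Put $e_i=\varphi(\cdot-i\Delta)/\|\varphi\|$. By \eqref{eq:period} and
\eqref{eq:S}, the $e_i$ satisfy the Gram bound with an absolute $C_0$. A group of $k$ consecutive $e_i$
uses at most $15k$ consecutive grid points. Let
\[
m=\Big\lfloor\min\Big\{\frac s{15k},\ \sqrt{\frac{L\omega}{15\pi k}}\Big\}\Big\rfloor .
\]
If $m=0$, the minimum in \eqref{eq:cluster} is at most $C\sqrt k\le C\sqrt s$, and Prior~1 suffices.
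Otherwise, $m^2$ groups fit side by side in $[0,L]$. Any $m$ of them use at most $s$ locations, at mutual
distance at least $\Delta\ge\delta$. Lemma~\ref{lem:prior} with $M=m$, $d=k$ and $z=k^{-1/2}$ gives
$\rho^\star(\alpha)^2\ge c_\alpha m\sqrt k$. This proves \eqref{eq:cluster}.

\paragraph{Conclusion.}
If $p>s^2$ or $\delta>\pi/\Omega(1)$, then $R(s,\delta)\le C\Rlin$ and Prior~2 applies. If $p\le s^2$ and
$k_*=s$, then $R\le C\sqrt s$ and Prior~1 applies. In the remaining case, use \eqref{eq:cluster} with
$k=k_*$ and $\omega=\min\{\Omega(k_*),\pi/\delta\}$. By \eqref{eq:kstar} and $\pi L/\delta\ge p$, the
minimum there is at least $cR(s,\delta)$. \qed

\subsection{Proof of Proposition~\ref{prop:bounded}}\label{sec:bounded}

The upper bound $R$ is given by Theorem~\ref{th:main}. If $B\ge s$, then $R^2\le CN(B)$ by
\eqref{eq:crude} and $s\le p$. Suppose that $B<s$. We have
$|g|^2\le s\|\beta\|_{\ell_2}^2\le Cse^{2B}\|f\|^2/\Omega(1)$. By \eqref{eq:decay},
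\[
\int_{\Omega(3B)}^\infty|\hat f|^2\le Cse^{-4B}\|f\|^2\le\|f\|^2 .
\]
So $A_{[0,\Omega(3B)]}$ captures $c\|f\|^2$ at cost $C\sqrt{N(B)}$. Lemma~\ref{lem:stat} gives the upper
bound.

For the lower bound, the signals of Prior~2 satisfy the constraint, because
$\|h\|\,\|\beta\|_{\ell_2}=\|x\|_{\ell_2}\le\sqrt2\|f\|$. If $p<200$, use a single feature instead. This
gives the bound $\Rlin$, which settles the case $p>s^2$.

If $p\le s^2$, use Prior~3 with $k=\min(k_*,\lfloor B/2\rfloor)$ and $\omega=\Omega(k)$. By \eqref{eq:S},
$S\le Ce^k$ and $\|h\|\le C\|\varphi\|$. Parseval's identity then gives
$\|h\|\,\|\beta\|_{\ell_2}\le Ce^k\|x\|_{\ell_2}\le e^B\|f\|$, so the constraint holds. Since
$kN(k)\le s^2$, the bound obtained is of order $\sqrt{N(k)}$. When $m=0$ in Prior~3, this is at most
$C\sqrt s\le C\sqrt p$, and the bound $\Rlin$ suffices. Finally, $N(k)\ge c\min\{R^2,N(B)\}$ by
\eqref{eq:concave}, \eqref{eq:kstar} and $s\le p$. \qed

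\subsection{Proof of Corollary~\ref{cor:grid}}\label{sec:grid}

By scaling, take $\sigma=1$ and $\overline\sigma^2\Delta=1$. Let
\[
\mathcal If(t)=\sum_{i\le T}f(t_i)\,\frac{\sin(\pi(t-t_i)/\Delta)}{\pi(t-t_i)/\Delta}.
\]
By orthogonality, $\|\mathcal If\|^2=\Delta\sum_if(t_i)^2$, and the discrete model is equivalent to
observing $\mathcal If+W$.

Let $f\in\cF(s,0)$. Use \eqref{eq:growth} and Lemma~\ref{lem:known}(ii) on $[-\sqrt s,\sqrt s]$, together
with $(1+|\zeta|/\sqrt s)^s\le e^{s+|\zeta|^2/4}$. This gives
\[
|g(\zeta)|\le C^se^{|\zeta|^2/4+L(\operatorname{Im}\zeta)_+}\|f\| .
\]
Hence $|\hat f(\xi)|\le C^se^{-\xi^2/4}\|f\|$. If $t$ is at distance $v$ from $[0,L]$, move the line of
integration in the inversion formula to $\operatorname{Im}\zeta=\pm2v/3$. We obtain
$|f(t)|\le C^se^{-v^2/3}\|f\|$. By Poisson's formula, the first bound controls the aliasing error of
interpolation on the full grid. The second controls the omitted samples. Thus
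\[
\|\mathcal If-f\|\le C^s\big(e^{-1/\Delta^2}+e^{-a^2/4}\big)\|f\| .
\]
Since $R\le s\log(e+p)$, a large $C_\alpha$ makes this factor smaller than any prescribed multiple of
$R^{-1/2}$. The norms of $f$ and $\mathcal If$ are then comparable. Moreover, $\P_{\mathcal If}$ is as close
as we wish to $\P_f$ in total variation, uniformly over $\|f\|^2\le C'_\alpha R$.

The priors of Section~\ref{sec:lower} are supported on such signals: they satisfy
$\|f_x\|^2\le C_0\|x\|_{\ell_2}^2$, and $\|x\|_{\ell_2}^2\le CR/\alpha$ by the upper bound. So the lower
bound, applied with risk $(1+\alpha)/2$, transfers.

For the upper bound, use the test of Section~\ref{sec:upper} with risk $\alpha/2$. Its guarantee transfers
to the signals with $\|f\|^2=2CR(s,\delta)/\alpha$. Its acceptance region is convex and symmetric. By
Anderson's inequality \cite{And}, the acceptance probability does not increase along rays. This covers all
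larger signals. \qed

\begin{thebibliography}{99}

\bibitem{And} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set
and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

\bibitem{ADM} J.-M. Aza\"is, Y.~De Castro and S.~Mourareau. Testing Gaussian process with applications
to super-resolution. arXiv:1706.00679.

\bibitem{Baraud} Y.~Baraud. Non-asymptotic minimax rates of testing in signal detection.
\emph{Bernoulli} 8 (2002), 577--606.

\bibitem{BDDH} C.~Butucea, J.-F. Delmas, A.~Dutfoy and C.~Hardy. Off-the-grid prediction and testing for
linear combination of translated features. arXiv:2212.01169.

\bibitem{CEL} T.~T. Cai, Y.~C. Eldar and X.~Li. Global testing against sparse alternatives in
time-frequency analysis. \emph{Ann. Statist.} 44 (2016), 1438--1466.

\bibitem{CCT} O.~Collier, L.~Comminges and A.~B. Tsybakov. Minimax estimation of linear and quadratic
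functionals on sparsity classes. \emph{Ann. Statist.} 45 (2017), 923--958.

\bibitem{DG} Y.~De Castro and F.~Gamboa. Exact reconstruction using Beurling minimal extrapolation.
\emph{J. Math. Anal. Appl.} 395 (2012), 336--354.

\bibitem{Erd} T.~Erd\'elyi. Inequalities for exponential sums. \emph{Sb. Math.} 208 (2017), 433--464.
Statements are numbered as in arXiv:1602.02315.

\bibitem{EMM} T.~Erd\'elyi, C.~Musco and C.~Musco. Fourier sparse leverage scores and approximate kernel
learning. arXiv:2006.07340.

\bibitem{GI} G.~Gayraud and Yu.~Ingster. Detection of sparse additive functions.
\emph{Electron. J. Stat.} 6 (2012), 1409--1448.

\bibitem{ITV} Yu.~I. Ingster, A.~B. Tsybakov and N.~Verzelen. Detection boundary in sparse regression.
\emph{Electron. J. Stat.} 4 (2010), 1476--1526.

\bibitem{JN} A.~Juditsky and A.~Nemirovski. On detecting harmonic oscillations.
\emph{Bernoulli} 21 (2015), 1134--1165.

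\bibitem{KG} S.~Kotekal and C.~Gao. Minimax signal detection in sparse additive models. arXiv:2304.09398.

\bibitem{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection.
\emph{Ann. Statist.} 28 (2000), 1302--1338.

\bibitem{LL} E.~Levin and D.~S. Lubinsky. \emph{Orthogonal Polynomials for Exponential Weights}.
Springer, 2001.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan. Hilbert's inequality.
\emph{J. London Math. Soc.} (2) 8 (1974), 73--82.

\bibitem{Ost} D.~M. Ostrovskii. Near-optimal and tractable estimation under shift-invariance.
arXiv:2411.03383.

\end{thebibliography}

\end{document}
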